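\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Entropy Localization for Arbitrary Ramps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far entropy can penetrate a disordered Fermi gas while an external potential is ramped over a time $\tau$. We prove that the depth is at most of order $(\ln\tau)^{d+1}\ln\ln\tau$, for any fixed ramp amplitude and uniformly over all time profiles. This holds at every disorder strength in dimension $d=1$, and at strong disorder for $d\ge2$. A noninteracting disordered shell of this thickness insulates a clean, arbitrarily interacting core. In the strongly disordered chain the exponent is optimal: a monotone superlattice ramp can carry entropy over a distance $(\ln\tau)^{2-o(1)}$.
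\end{abstract}

\maketitle

\section{Introduction}

A localized medium is a natural thermal insulator, and cold atom experiments have a use for one. An effective way to cool lattice fermions is to prepare a band insulating core, whose entropy has been pushed to the edge of the cloud, and then to convert the core into a gapless state \cite{HoZhou,Bernier,Chiu}. The entropy must be kept out during the conversion. \"Unal and Mueller proposed that disorder can do this \cite{UM}. They simulated a noninteracting chain of 200 sites under linear superlattice ramps, and found that strong disorder suppresses the inward flow. They also suggested confining the disorder to the edge of the cloud.

Static localization \cite{Anderson} does not guarantee such insulation. A ramp drives distant orbitals through resonance, and Khemani, Nandkishore and Sondhi showed that even a local ramp moves charge over distances of order $\ln\tau$ \cite{KNS}. A global ramp causes many such Landau-Zener hops in succession \cite{GKD,AGB}. The question is how far they can add up.

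Rigorous results have concerned weak or spatially restricted driving. Localization survives weak periodic driving at high enough frequency \cite{DH}, and local time dependent perturbations give logarithmic light cones \cite{TB}. The closest work is the local adiabatic theorem of De Roeck, Elgart and Fraas \cite{DEF}. It treats smooth, weak perturbations, whose strength in their application is an inverse power of $\ln\tau$. Unlike ours, it needs localization only in an energy interval. We take from it the idea that local spectral gaps survive a small change of the Hamiltonian.

Here we treat global ramps that need be neither weak, smooth nor slow. We first bound the range of the dynamics by $(\ln\tau)^{d+1}\ln\ln\tau$. The tool is an exponential weight that is flattened, separately at each energy, on the regions resonant at that energy. We then bound both entropies studied in Ref.~\cite{UM}. Finally, we construct a ramp showing that the one-dimensional bound is optimal up to powers of $\ln\ln\tau$.

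\section{The Model}

We consider spinless fermions on a finite set $\Omega\subset\mathbb Z^d$, with unit tunneling rate:
\begin{equation}\label{H}
\mathcal H(t)=-\sum_{\langle xy\rangle}(a_x^\dag a_y+a_y^\dag a_x)
+\sum_x[\zeta_x+u_x(\theta(t))]a_x^\dag a_x .
\end{equation}
The $\zeta_x$ are independent and uniform on $[-\zeta,\zeta]$. The potential $u(\theta)$, $0\le\theta\le V$, is deterministic and obeys $|u_x(\theta)-u_x(\theta')|\le|\theta-\theta'|$. A \emph{schedule} is any nondecreasing function $\theta:[0,\tau]\to[0,V]$. It may jump, pause, or depend on the disorder. Every deterministic ramp of total variation $V$ has this form. The model of Ref.~\cite{UM} is
\[
u_x(\theta)=\tfrac12\omega^2x^2+(\Delta_0-\theta)(-1)^x,\qquad V=\Delta_0,
\]
with any waiting time included in $\tau$.

We assume throughout that $d=1$ and $\zeta>0$, or that $d\ge2$ and $\zeta>16d^2$. Distances are in the maximum norm, and $\chi_X$ projects onto the sites of $X$. Constants $C,c,\alpha>0$ depend only on $d$ and $\zeta$. In particular they do not depend on the trap.

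Let $H_B(\theta)$ be the single-particle Hamiltonian restricted to a set $B$. At fixed $\theta$ its spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the $\zeta_x$. With normalized eigenvectors $\Psi_n$, put $Q_B(x,y)=\sum_n|\Psi_n(x)\Psi_n(y)|\le1$. We use two static facts. The first is localization,
\begin{equation}\label{loc}
\E\,Q_B(x,y)\le Ce^{-\alpha|x-y|}.
\end{equation}
The Appendix derives it uniformly in $B$ and $u$. The second is the Wegner and generalized Minami bound \cite{CGK}: for any interval $I$,
\begin{equation}\label{count}
\mathbb P(H_B\text{ has}\ge j\text{ eigenvalues in }I)\le\frac1{j!}\Big(\frac{|B||I|}{2\zeta}\Big)^j .
\end{equation}

There are two entropies to consider. Let $s(f)=-f\ln f-(1-f)\ln(1-f)$. For a noninteracting gas whose orthonormal orbitals $\psi_n(t)$ have occupations $f_n$, the local entropy of Ref.~\cite{UM} in a region $A$ is
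\begin{equation}\label{Sdef}
S_A(t)=\sum_{x\in A}\sum_n s(f_n)|\psi_n(x,t)|^2 .
\end{equation}
The entanglement entropy $S^{\rm ent}_A(t)$ is the von Neumann entropy of the reduced state of $A$. It is defined with or without interactions.

Given a \emph{core} $A$ and an integer $R$, we define the \emph{shell} and the enlarged core by
\begin{align}
\Lambda&=\{x\in\Omega:1\le\dist(x,A)\le2R\},\label{shell}\\
A_+&=\{x\in\Omega:\dist(x,A)\le R\}.\nonumber
\end{align}
The sites beyond the shell form the \emph{halo}. Only the terms of Eq.~(\ref{H}) that touch the shell will matter. Those inside the core, and those inside the halo, may be replaced by arbitrary time dependent Hamiltonians that conserve particle number.

\section{Results}

\subsection{Range of the Dynamics}

In this subsection $\Lambda$ is any finite set, and $U_\Lambda(t)$ is the propagator of $H_\Lambda(\theta(t))$.

\begin{theorem}\label{upper}
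There is a constant $C_1=C_1(d,\zeta)$ with the following property. For $\tau\ge1$, $N\ge|\Lambda|$ and $\varepsilon,p\in(0,\frac12]$, put
\begin{gather*}
\ell=\Big\lceil C_1\ln\frac{N\tau(1+V)}{\varepsilon p}\Big\rceil,\quad
k=\Big\lceil C_1\ln\frac{N\ell(1+V)}{p}\Big\rceil,\\
R=\lceil C_1(1+V)\,k\,\ell^{d+1}\rceil .
\end{gather*}
With probability at least $1-p$,
\begin{equation}\label{cone}
\|\chi_XU_\Lambda(t)\chi_Y\|\le\varepsilon
\end{equation}
holds simultaneously for all schedules, all $t\le\tau$, and all $X,Y\subset\Lambda$ with $\dist(X,Y)\ge R$.
\end{theorem}

The scale has a simple origin. In a time $\tau$ a particle can tunnel about $\ell$ sites. The levels within that range have spacing $\ell^{-d}$, so the particle meets about $V\ell^d$ crossings.

\begin{proof}
We take $C_1$ large at each step.

\emph{1. Discretization.} Round $\theta(t)$ down to the grid $\Theta$ of multiples of $\varepsilon/2\tau$. This changes $U_\Lambda$ by at most $\varepsilon/2$ in norm. It therefore suffices to prove Eq.~(\ref{cone}) with $\varepsilon/2$ for schedules with values in $\Theta$.

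Tile $\mathbb Z^d$ by cubes of side $\ell$, and call their nonempty intersections with $\Lambda$ cells. Two cells touch if their cubes are equal or adjacent, diagonals included. Let $B_a$ be the union of the cells touching cell $a$. By Eq.~(\ref{loc}) and Markov's inequality,
\begin{equation}\label{good}
Q_B(x,y)\le e^{-\alpha|x-y|/2}\quad\text{for }|x-y|\ge\ell
\end{equation}
holds for all $\theta\in\Theta$, for $B=\Lambda$ and for every $B=B_a$, except with probability $C|\Theta|N^3e^{-\alpha\ell/2}\le p/2$.

\emph{2. Resonances.} Let $\delta=c_1\ell^{-d}$. Divide the path into at most $1+V/\delta$ windows $j\delta\le\theta<(j+1)\delta$. Divide the energy axis into bins $m\delta\le E<(m+1)\delta$. Call cell $a$ \emph{resonant} for $(j,m)$ if $H_{B_a}(j\delta)$ has an eigenvalue within $4\delta$ of $m\delta$. If it is not resonant, then
\begin{equation}\label{gap}
\dist\big(\lambda,\operatorname{spec}H_{B_a}(\theta)\big)>\delta
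\end{equation}
for all $\theta$ in window $j$, all $E$ in bin $m$, and $|\lambda-E|\le\delta$.

By Eq.~(\ref{count}), the probability of resonance is at most $p_0=4\cdot3^dc_1/\zeta$. Its sum over $m$ is at most $9(3\ell)^d$, since each eigenvalue affects at most nine bins. There are at most $NC^k$ connected sets of $k$ cells. Each contains at least $k/3^d$ cells with disjoint $B_a$, and these resonate independently. The probability of $k$ connected resonant cells, for some $(j,m)$, is thus at most
\[
(1+V/\delta)\,NC^k\,9(3\ell)^d\,p_0^{k/3^d-1}.
\]
Fix $c_1$ so small that $Cp_0^{1/3^d}\le e^{-1}$. The bound is then at most $p/2$. We exclude this event and the one in step 1. Neither involves the schedule, $X$ or $Y$, and the rest of the proof is deterministic.

\emph{3. Weights.} Let $w$ be multiplication by $w(x)=e^{\dist(x,Y)/k\ell}$. For $H=H_\Lambda(\theta)$ with $\theta\in\Theta$, and all real $t$,
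\begin{equation}\label{static}
\|we^{iHt}w^{-1}\|\le\kappa,\qquad\|wQ_\Lambda w^{-1}\|\le C\ell^d,
\end{equation}
where $\kappa=\kappa(d,\zeta)$. To see the first bound, split the matrix into blocks indexed by cells. Blocks between touching cells have norm at most $e^2$, by unitarity, and together contribute at most $3^de^2$. The other entries are at most $e^{-\alpha|x-y|/4}$ by Eq.~(\ref{good}), and the Schur test bounds their contribution by a constant. The second bound follows from the Schur test, Eq.~(\ref{good}) and $Q_\Lambda\le1$.

Now fix a window. For each energy $E$, join two neighboring sites if at least one lies in a cell that is resonant for the bin of $E$. By step 2, the resulting components have diameter at most $k\ell$. Let $w_E(x)$ be the maximum of $w$ on the component of $x$. Then $w\le w_E\le ew$. Moreover, $w_E$ changes only across bonds with both ends in nonresonant cells.

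\emph{4. An energy-resolved norm.} Put $F(\lambda)=\delta^{-1/2}\cos(\pi\lambda/2\delta)$ for $|\lambda|\le\delta$, and $F=0$ otherwise. Then $\|F\|_2=1$ and $\|F'\|_2=\pi/2\delta$. Define
\[
\|\psi\|_\theta^2=\int dE\,\|w_EF(H-E)\psi\|^2,\qquad H=H_\Lambda(\theta).
\]
Plancherel's theorem gives
\[
\int dE\,\|wF(H-E)\psi\|^2=\int dt\,|\hat F(t)|^2\|we^{iHt}\psi\|^2 .
\]
Hence, by Eq.~(\ref{static}),
\begin{equation}\label{equiv}
\kappa^{-1}\|w\psi\|\le\|\psi\|_\theta\le e\kappa\|w\psi\| .
\end{equation}

Let $\theta,\theta'\in\Theta$ lie in the same window, with Hamiltonians $H,H'$. Since $H'-H$ commutes with $w$, Duhamel's formula gives
\[
\|w(e^{iH't}-e^{iHt})w^{-1}\|\le\kappa^2|t||\theta'-\theta|.
\]
Applying Plancherel's theorem to $F(H'-E)-F(H-E)$, we obtain
\begin{equation}\label{jump}
\|\psi\|_{\theta'}\le\Big(1+\frac{\pi e\kappa^3}{2\delta}|\theta'-\theta|\Big)\|\psi\|_\theta .
\end{equation}

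\emph{5. The norm is almost conserved at fixed $\theta$.} The vector $\phi_E=F(H-E)\psi$ obeys the same Schr\"odinger equation as $\psi$. Only bonds across which $w_E$ changes contribute to $[H,w_E^2]$. Therefore
\begin{equation}\label{deriv}
\frac d{dt}\|\psi\|_\theta^2\le C\|wZ\|^2,\qquad Z(x)^2=\int' dE\,|\phi_E(x)|^2,
\end{equation}
where the prime restricts $E$ to bins for which the cell $a$ of $x$ is nonresonant.

For such $E$, let $(\lambda_n,\Psi_n)$ be an eigenpair of $H$ with $|\lambda_n-E|\le\delta$. Restricting the eigenvalue equation to $B_a$ gives
\[
\Psi_n(x)=\sum_{\langle yy'\rangle}(H_{B_a}-\lambda_n)^{-1}(x,y)\,\Psi_n(y'),
\]
summed over bonds with $y\in B_a$ and $y'\in\Lambda\setminus B_a$. Here $|x-y|\ge\ell$ and $|x-y'|\le2\ell$. By Eqs.~(\ref{gap}) and (\ref{good}), the resolvent is at most $Q_{B_a}(x,y)/\delta\le e^{-\alpha\ell/2}/\delta$ in modulus.

Insert this into $\phi_E=\sum_nF(\lambda_n-E)\langle\Psi_n,\psi\rangle\Psi_n$ and use the triangle inequality in $L^2(dE)$. The result is
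\[
Z(x)\le\frac{2d}{\delta}e^{-\alpha\ell/2}\sum_{|y-x|\le2\ell}\ \sum_zQ_\Lambda(y,z)|\psi(z)| .
\]
Equations (\ref{static}), (\ref{equiv}) and (\ref{deriv}) now yield
\begin{equation}\label{hold}
\frac d{dt}\|\psi\|_\theta^2\le C\ell^{6d}e^{-\alpha\ell}\|\psi\|_\theta^2\le\frac1\tau\|\psi\|_\theta^2 .
\end{equation}

\emph{6. Iteration.} The schedule spends a single time interval in each window it visits. During that interval its jumps total at most $\delta$. By Eqs.~(\ref{equiv}), (\ref{jump}) and (\ref{hold}), $\|w\psi\|$ grows there by at most the factor $K=e\kappa^2\exp[(1+\pi e\kappa^3)/2]$. Since $w=1$ on $Y$,
\[
\|\chi_XU_\Lambda(t)\chi_Y\|\le K^{1+V/\delta}e^{-\dist(X,Y)/k\ell}.
\]
For $\dist(X,Y)\ge R$ this is at most $\varepsilon/2$.
\end{proof}

\subsection{Entropy Density}

We now let $\Lambda$ be the shell (\ref{shell}), with $R$ given by Theorem~\ref{upper}, and work on the event of that theorem. The choice $N=|\Omega|$ is always allowed. For an interval $A$ in one dimension, $|\Lambda|\le4R$ and a much smaller $N$ suffices. Fix $V$ and $a>0$, and take $\varepsilon=\tau^{-a}$, $p=(\ln\tau)^{-a}$ and $N=\lceil(\ln\tau)^3\rceil$. For large $\tau$ we then have $N\ge4R$ and
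\begin{equation}\label{R1}
R=O\big((\ln\tau)^2\ln\ln\tau\big),
\end{equation}
whatever the sizes of the core and the halo.

The shell cuts the many-body propagator $\mathcal U(t)$ in two. Let $\Gamma(t)$ be the many-body propagator of the shell alone, and pass to its interaction picture. On each bond from the shell to the core or halo, the shell operator $a_x$ becomes $\sum_yU_\Lambda(t)_{xy}a_y$. Discarding the terms with $|x-y|\ge R$ changes it by at most $\varepsilon$ in norm. There are at most $2dN$ such bonds.

After this truncation, the core and its bonds involve only $A_+$. The halo and its bonds involve only $\Omega\setminus A_+$. The two parts are even in the fermion operators, so they commute. Duhamel's formula gives
\begin{equation}\label{factor}
\|\mathcal U(t)-\Gamma(t)\,\mathcal U_+(t)\,\mathcal U_-(t)\|\le\eta:=4dN\tau\varepsilon ,
\end{equation}
where the unitaries $\mathcal U_+$ and $\mathcal U_-$ act on $A_+$ and on its complement. Making $\eta$ small costs only a logarithm in $\ell$.

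\begin{corollary}\label{density}
If the core and halo are noninteracting, then for all initial orbitals and occupations, all schedules and all $t\le\tau$,
\begin{equation}\label{Sbound}
\sqrt{S_A(t)}\le\sqrt{S_{A_+}(0)}+\eta\sqrt{|A|}.
\end{equation}
\end{corollary}

\begin{proof}
Let $U$ be the single-particle propagator on $\Omega$. Since $\Gamma$ does not act on $A$, the one-particle sector of Eq.~(\ref{factor}) gives $\|\chi_AU(1-\chi_{A_+})\|\le\eta$. Put $\sigma=\sum_ns(f_n)|\psi_n(0)\rangle\langle\psi_n(0)|$, so that $0\le\sigma\le\ln2$. In the Hilbert-Schmidt norm, $S_A(t)=\|\chi_AU\sigma^{1/2}\|_2^2$. Insert $1=\chi_{A_+}+(1-\chi_{A_+})$ after $U$. The first term has norm at most $\sqrt{S_{A_+}(0)}$. The second has rank at most $|A|$ and operator norm at most $\eta$.
\end{proof}

Thus the core receives essentially none of the entropy that started more than $R$ sites away, however hot the halo is.

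\subsection{Entanglement Entropy}

The ramp can also generate entropy by entangling the core with its surroundings. The factorization (\ref{factor}) limits this too.

\begin{corollary}\label{ent}
Let the core and halo have arbitrary interactions, and let $\eta\le\frac12$. For every initial state, every schedule and all $t\le\tau$,
\begin{equation}\label{Ebound}
|S^{\rm ent}_A(t)-S^{\rm ent}_{A_+}(0)|\le\big(|A_+\setminus A|+\eta|A|\big)\ln2+s(\eta).
\end{equation}
\end{corollary}

\begin{proof}
Order the modes as $A$, then $A_+\setminus A$, then the rest, and apply the Jordan-Wigner transformation. The evolution $\mathcal U_+\mathcal U_-$ leaves the entropy of $A_+$ unchanged. By subadditivity and the Araki-Lieb inequality \cite{AL}, the entropy of $A$ differs from it by at most $|A_+\setminus A|\ln2$. The factor $\Gamma$ does not change the state of $A$. By Eq.~(\ref{factor}), the true state of $A$ is within trace distance $\eta$ of this approximation. The Fannes-Audenaert inequality \cite{Aud} bounds the resulting entropy difference by $\eta|A|\ln2+s(\eta)$.
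\end{proof}

Consider a cubic core of side $L_c$ and a fixed $V$, and choose $\varepsilon$ so that $\eta|A|\le\frac12$. The entropy per site then changes by $O(R/L_c)$. This tends to zero as long as
\[
\ln\tau=o\big((L_c/\ln L_c)^{1/(d+1)}\big).
\]
A clean, interacting core therefore keeps its low entropy density for times that are stretched exponentials in its size.

\subsection{Optimal Sweeps}

A single Landau-Zener hop covers a distance of order $\ln\tau$, and one might hope that this is the true penetration depth. We show that it is not.

\begin{theorem}\label{lower}
Let $d=1$, let $\zeta$ exceed a sufficiently large absolute constant, and let $u_x(\theta)=(1-\theta)(-1)^x$ with $V=1$. Take a chain $\Lambda$ of $L^2$ sites, where $L=\lfloor c\ln\tau\rfloor$. With probability tending to one as $\tau\to\infty$, there are a schedule of duration at most $\tau$ and sites $x,y$ such that the final propagator obeys
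\[
|U_\Lambda(y,x)|\ge\frac9{10},\qquad|x-y|\ge c'\Big(\frac{\ln\tau}{\ln\ln\tau}\Big)^2 .
\]
Here $c,c'>0$ depend only on $\zeta$.
\end{theorem}

Suppose that the orbital $\delta_x$ starts half occupied and all others start empty or full. Then $S_{\{y\}}$ ends above $0.8\ln2$. Hence the scale (\ref{R1}) is optimal up to $(\ln\ln\tau)^3$, both in Theorem~\ref{upper} and in Corollary~\ref{density}.

\begin{proof}
Write $W=\partial_\theta H$, which is diagonal with entries $\pm1$. We will pass a particle along a sequence of orbitals whose levels alternately rise and fall with $\theta$.

\emph{1. Orbitals at a prescribed energy.} Consider a box of $2m+1$ sites centered at $x$, with $m=\lceil100\ln L\rceil$. Let $G=G(\theta,E)$ be the resolvent of the box with $x$ removed, and put $v=\delta_{x-1}+\delta_{x+1}$. Fix $\theta$ and an interval $\mathcal E\subset[-3,3]$ of length $h\le L^{-1/2}$, with endpoint $E$. We require
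\begin{gather}
|G(y,z)|\le m^3e^{-2|y-z|}\quad\text{for all }y,z,\label{ga}\\
\sum_y|(Gv)(y)|+\sum_{y,z}|G(y,z)(Gv)(z)|\le\tfrac1{100}.\label{gb}
\end{gather}
Equation (\ref{saw}) of the Appendix gives $\E|G(y,z)|^{1/2}\le(2/\sqrt\zeta)^{|y-z|+1}$. So (\ref{ga}) fails with probability $O(m^{-1/2})$. By the Cauchy-Schwarz inequality, the $\frac14$-th moment of the left side of (\ref{gb}) is $O(\zeta^{-1/4})$, uniformly in $m$. For large $\zeta$ and $L$, both conditions hold with probability at least $\frac12$. Neither involves $\zeta_x$.

Condition (\ref{ga}) implies $\|e^{|\cdot-x|}Ge^{-|\cdot-x|}\|\le Cm^3$. By a Neumann series, this bound persists when $\theta$ and $E$ change by at most $3L^{-1/2}$. The entries of $G$ then change by $O(m^6L^{-1/2})$, so (\ref{gb}) persists with $\frac1{50}$ on the right.

The box has the normalized eigenvector $\varphi\propto\delta_x+Gv$ at energy $e$ when
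\begin{equation}\label{schur}
\zeta_x+u_x=e+\langle v,G(\theta,e)v\rangle .
\end{equation}
The right side has derivative $1+\|Gv\|^2\ge1$ in $e$. The values of $\zeta_x$ that put $e$ in $\mathcal E$ thus fill an interval of length at least $h$ inside $[-5,5]$. So with probability at least $h/4\zeta$, the box satisfies (\ref{ga}) and (\ref{gb}) and has an eigenvalue in $\mathcal E$. We then call it \emph{usable}.

The eigenvalue of a usable box has slope $e'=\langle\varphi,W\varphi\rangle\in[-1,1]$. By Eq.~(\ref{schur}) it continues over a change of $L^{-1/2}$ in $\theta$. Throughout this range,
\begin{gather}
\|\varphi-\delta_x\|\le\tfrac1{50},\quad\|\partial_\theta\varphi\|\le\tfrac1{25},\quad W_xe'\ge\tfrac12,\label{orb}\\
\|(H_\Lambda-e)\varphi\|\le Cm^3e^{-m}\le r:=L^{-90}.\label{quasi}
\end{gather}
The derivative bound follows from $d(Gv)/d\theta=-G(W-e')Gv$. Equation (\ref{quasi}) follows from the weighted bound on $G$ at the ends of the box.

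\emph{2. A sequence of crossings.} Put $h=C_2(\ln L)^2/L$ and $M=\lfloor1/4h\rfloor$. Take consecutive segments $I_0,\dots,I_M$ of $L$ sites each. Segment $I_j$ contains at least $L/3m$ disjoint boxes whose centers have $W_x=(-1)^j$. For given $\theta$ and $\mathcal E$, none is usable with probability at most $e^{-hL/12\zeta m}$. This is at most $L^{-2}$ if $C_2$ is large.

Start at $\theta_0=0$ with the first usable box in $I_0$ for $\mathcal E=[0,h]$. Suppose that $\theta_j$ and an orbital $(e_j,\varphi_j)$ centered at $x_j\in I_j$ have been chosen. Select the first usable box in $I_{j+1}$ for
\[
\theta=\theta_j,\qquad\mathcal E=e_j(\theta_j)+(-1)^j[h,2h].
\]
These data are independent of the disorder in $I_{j+1}$. By Eq.~(\ref{orb}), the levels $e_j$ and $e_{j+1}$ approach at a rate between 1 and 2. They cross at some $\theta_{j+1}\in\theta_j+[h/2,2h]$.

Each orbital is needed over a range of at most $5h\le L^{-1/2}$. Also $\theta_j\le\frac12$ and $|e_j(\theta_j)|\le h+\theta_j\le1$. The construction therefore continues to $j=M$, and succeeds with probability $1-O(1/L)$.

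We also require that, for all $\theta$, no interval of length $2g$ contains three eigenvalues of $H_\Lambda(\theta)$, where $g=L^{-7}$. Apply Eq.~(\ref{count}) with $j=3$ to intervals of length $6g$, on a grid of spacing $g$ in both $\theta$ and energy. The requirement fails with probability $O(g^{-2}(L^2g)^3)=O(1/L)$.

\emph{3. Passing one crossing.} Let $\nu=L^{-8}$, $|\theta-\theta_{j+1}|\le\nu$ and $E_*=e_j(\theta_{j+1})$. The orbitals $\varphi_j$ and $\varphi_{j+1}$ are orthonormal and obey Eq.~(\ref{quasi}). Hence $H_\Lambda$ has two eigenvalues $\lambda,\lambda'$ within $2\nu$ of $E_*$, and no others within $g$. Their real eigenvectors $\Psi,\Psi'$ lie within $O(r/g)$ of the span of $\varphi_j$ and $\varphi_{j+1}$. In particular, each has norm at most $\frac14$ outside $I=I_j\cup I_{j+1}$.

We bound $\gamma=|\lambda-\lambda'|$ from below by a Wronskian argument, in the spirit of Ref.~\cite{KiS}. Choose $z\in I$ with $|\Psi(z)|\ge(4L)^{-1/2}$. Put $\Phi=\Psi'-b\Psi$, where $b=\Psi'(z)/\Psi(z)$, so that $\Phi(z)=0$. The eigenvalue equations give
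\[
|\Psi(z)\Phi(z+1)|=\gamma\Big|\sum_{y\le z}\Psi(y)\Psi'(y)\Big|\le\gamma
\]
and $(H_\Lambda-\lambda')\Phi=b(\lambda'-\lambda)\Psi$. Iterating this recursion across $I$ gives $\|\chi_I\Phi\|\le\gamma e^{CL}$. On the other hand, $\Psi$ and $\Psi'$ are orthonormal and small outside $I$, so $\|\chi_I\Phi\|^2\ge\frac78$. Thus $\gamma\ge e^{-CL}$ after enlarging $C$.

Sweep from $\theta_{j+1}-\nu$ to $\theta_{j+1}+\nu$ at constant speed in a time $T$. For a linear sweep of norm at most one, the adiabatic theorem \cite{JRS} says that a simple eigenvector with gap at least $\gamma_0\le1$ is followed, up to a phase, with error $O(1/T\gamma_0^3)$. Taking $T=e^{C_3L}$ makes this error at most $L^{-2}$.

At both ends of the sweep $|e_j-e_{j+1}|\ge\nu$, so each orbital is within $O(r/\nu)$ of an eigenvector. The order of the two levels is opposite at the two ends. The sweep therefore takes $\varphi_j$ to $\varphi_{j+1}$, up to a phase, with error $O(L^{-2})$.

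\emph{4. The schedule.} Perform these $M$ sweeps in turn, jumping instantly from each to the next, and finally jump to $\theta=1$. The duration is $Me^{C_3L}\le\tau$ if $c$ is small.

A jump leaves the state unchanged. By Eq.~(\ref{orb}), the orbital being followed changes during the jumps by at most $\frac1{25}(\frac12+\nu)$ in total. Replacing $\varphi_0$ and $\varphi_M$ by $\delta_{x_0}$ and $\delta_{x_M}$ costs $\frac2{50}$. The sweeps cost $O(M/L^2)$. The total error is $0.06+o(1)$, and $|x_M-x_0|\ge(M-1)L$, which is of order $L^2/(\ln L)^2$.
\end{proof}

\section{Conclusion and Outlook}

We have shown that the insulation seen numerically in Ref.~\cite{UM} holds for every trap and every schedule, with a penetration depth that is polylogarithmic in the ramp time. In one dimension any amount of disorder is enough. The disorder is needed only in a thin shell, so the core can be homogeneous and strongly interacting. For the strongly disordered chain, the largest depth over all schedules is $(\ln\tau)^{2+o(1)}$.

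The schedule that attains this depth is tuned to the disorder realization. Under a linear ramp the hops should have random directions, which suggests a typical depth $(\ln\tau)^{3/2}$ in one dimension. We have not proved this, nor that the exponent $d+1$ is optimal for $d\ge2$. Our constants are not optimized and give no useful numbers for a 200-site chain.

Two physical questions also remain. First, our bounds concern entropy. Whether the core ends near its ground state depends in addition on the adiabaticity of its own evolution. Second, the shell is noninteracting. Interactions there greatly increase the number of level crossings, and would require a different count of resonances.

\appendix
\section{Static Localization}

We derive Eq.~(\ref{loc}) by the standard Kunz-Souillard \cite{KS} and fractional moment \cite{AM,AW} methods. The details are included because we need constants that are uniform in the trap.

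Fix $x\ne y$ and let $I=[u_x-D,u_x+D]$. By the Cauchy-Schwarz inequality, eigenvalues outside $I$ contribute at most $\|(H_B-u_x)\delta_x\|/D\le C/D$ to $Q_B(x,y)$. It suffices to bound the mean contribution of $I$ by $CDe^{-c|x-y|}$ for $D\ge1$, and then take $D=e^{c|x-y|/2}$.

Let $G$ be the resolvent on $B\setminus\{x\}$, let $v$ be the sum of $\delta_{x'}$ over the neighbors of $x$ in $B$, and let $\rho$ be the density of $\zeta_x$. Change variables from $\zeta_x$ to the eigenvalue, using Eq.~(\ref{schur}). The Jacobian is $1+\|Gv\|^2=|\Psi_n(x)|^{-2}$. For $0<\beta\le1$ this gives
\begin{multline}\label{avg}
\E\sum_{\lambda_n\in I}|\Psi_n(x)|^{2-\beta}|\Psi_n(y)|^\beta\\
=\int_IdE\;\E\big[\rho(E+\langle v,Gv\rangle-u_x)\,|(Gv)(y)|^\beta\big].
\end{multline}

\emph{Strong disorder.} Any resolvent entry is a sum over self-avoiding paths $z_0,\dots,z_n$ of products of $n+1$ diagonal resolvent entries. Factor $j$ has the form $1/(\zeta_{z_j}-b)$, where $b$ is independent of $\zeta_{z_0},\dots,\zeta_{z_j}$. Since $\E|\zeta_z-b|^{-1/2}\le2/\sqrt\zeta$, integrating along the path gives
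\begin{equation}\label{saw}
\E|G(z,y)|^{1/2}\le\sum_{\text{paths}}(2/\sqrt\zeta)^{n+1}.
\end{equation}
There are at most $(2d)^n$ paths of $n$ steps, so this decays exponentially in $|z-y|$ when $\zeta>16d^2$. Take $\beta=\frac12$ in Eq.~(\ref{avg}). By H\"older's and Jensen's inequalities, the mean contribution of $I$ to $Q_B$ is at most the $\frac23$ power of that expression. This is the required bound.

\emph{One dimension.} We may assume that $B$ is an interval and $y>x$. Take $\beta=1$. Define $g_j=1/(\zeta_j+u_j-E-g_{j+1})$, starting from $g=0$ beyond the right end. Then $(Gv)(y)=g_{x+1}\cdots g_y$, and $\langle v,Gv\rangle$ is $g_{x+1}$ plus an independent term.

Let $h_j$ be the density of $g_j$ weighted by $|g_j\cdots g_y|$, and let $h_{y+1}$ be the law of $g_{y+1}$. Then $h_j=\mathcal IK_jh_{j+1}$, where
\begin{gather*}
(\mathcal If)(z)=|z|^{-1}f(1/z),\\
(K_jf)(z)=\int\rho(z+g+E-u_j)f(g)\,dg .
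\end{gather*}
On $L^2(\mathbb R)$, $\mathcal I$ is unitary and $K_j$ is a contraction. Also $\|K_yh_{y+1}\|_2\le\|\rho\|_2$. The integrand of Eq.~(\ref{avg}) is therefore at most
\[
\|\rho\|_2\|h_{x+1}\|_2\le\|\rho\|_2^2\,q^{\lfloor(y-x-1)/2\rfloor},
\]
where $q=\sup\|K_j\mathcal IK_{j+1}\|$. It remains to show that $q<1$ uniformly in $E$ and $u$.

Let $P$ project onto Fourier modes $|\xi|\le\pi/32$. Let $b<1$ be the supremum of $|\sin(\xi\zeta)/\xi\zeta|$ over the other modes. Each $K_j$ is the product of $b+(1-b)P$ and a contraction that commutes with it.

A unit vector in the range of $P$ obeys $|f(z)|^2\le\frac1{32}$, so its norm on $[-1,1]$ is at most $\frac14$. Since $\mathcal I$ exchanges $[-1,1]$ with its complement, $\|P\mathcal IP\|\le\frac12$. Hence
\[
q\le b^2+2b(1-b)+\tfrac12(1-b)^2=1-\tfrac12(1-b)^2<1 .
\]

\end{document}
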